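\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\rad}{\operatorname{rad}}

\title{A second moment proof of the power-saving\\ density bound for simplices in $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

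\begin{document}

\maketitle

\begin{abstract}
Let $K\geq3$ and $d\geq4K+4$, and fix a set $\Delta$ of $K$ affinely independent points of $\Z^d$. Lott, Magyar and Ponagandla recently showed that a subset of $[N]^d$ with no similar copy of $\Delta$ has $O(N^{d-c})$ elements, for some $c=c(\Delta,d)>0$. We give a short proof in the same range of dimensions. We place the vertices on $K$ mutually orthogonal spheres, so that they can be chosen independently of one another. A second moment computation, combined with induction on scale, then shows that a random similar image of each sphere is very likely to meet the set. No simplices are counted, and the only substantial results quoted are Weyl's inequality and Meyer's theorem on rational quadratic forms.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many questions in additive combinatorics ask how large a subset of $[N]^d$ can be if it avoids all copies of a fixed finite pattern. When the copies are translates of dilates, such a set has $o(N^d)$ elements by the theorem of Furstenberg and Katznelson~\cite{FK}, but Behrend's construction~\cite{Behrend} rules out saving a power of $N$ once the pattern has three points. For simplices in high dimension, allowing rotations changes the answer.

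Let $\Delta=\{v_0,\ldots,v_{K-1}\}\subseteq\Z^d$ consist of $K$ affinely independent points, that is, the vertices of a nondegenerate simplex. Points $x_0,\ldots,x_{K-1}\in\Z^d$ form a (nontrivial) \emph{similar copy} of $\Delta$ when the ratio $\abs{x_i-x_j}/\abs{v_i-v_j}$ is the same positive number for all $i\neq j$. A set containing no such copy is \emph{$\Delta$-free}. We give a new proof of the following theorem.

\begin{theorem}[Lott, Magyar and Ponagandla~\cite{LMP}]\label{thm:main}
Suppose that $K\geq3$ and $d\geq4K+4$. Then every $\Delta$-free set $A\subseteq[N]^d$ has $\abs A\leq CN^{d-c}$, where $C=C(\Delta,d)$ and $c=c(\Delta,d)$ are positive.
\end{theorem}

An earlier theorem of Magyar~\cite{Magyar} saves a power of $\log N$ when $d\geq2K+3$. In Euclidean space, the corresponding questions were studied by Bourgain~\cite{Bourgain} for sets of positive density, and by Iosevich and Magyar~\cite{IM} for sets of large Hausdorff dimension. Consequences of Theorem~\ref{thm:main} for the prime lattice and for measurable sets are given in~\cite{LMP}.

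The only previous proof of Theorem~\ref{thm:main} that we know is the original one. It counts copies of $\Delta$ by applying the circle method to a system of $\binom K2$ quadratic equations. The main term comes from Kitaoka's theorem on representations of quadratic forms. The error terms involve $K$-linear exponential sums, which are controlled by cut operators. Their analysis uses Kim's mean value formula for lattice flags, Finner's inequality, the large sieve, and moment estimates for matrices over $\Z/p^m\Z$.

We keep the induction on scale from~\cite{LMP} but need none of these tools. The new step is a reduction from $K$ points to two. We construct finite sets $X_0,\ldots,X_{K-1}$ such that \emph{every} choice of one point from each is a copy of $\Delta$. By the union bound, it is then enough that a random similarity moves each $X_i$ to a position meeting $A$ with probability greater than $1-1/K$. This follows from a variance estimate, which involves only pairs of points and so is accessible to Plancherel's theorem.

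The reduction depends on the affine independence of $\Delta$, and it gives no estimate for the full counting form. It therefore does not replace the cut-operator method for the more general quadratic systems proposed in~\cite{LMP}.

\section{Acknowledgments and AI disclosure}

Several ideas are borrowed. The choice of a minimal counterexample and the resulting variance bound on subcubes are from~\cite{LMP}; Lemma~\ref{lem:mass} is a Fourier form of that bound, which we prove afresh. Mutually orthogonal spheres go back to Lenz's construction for unit distances (see~\cite{Erdos}) and are a familiar source of congruent simplices (see~\cite{CDL}). Shrinking all squared edge lengths of a simplex by the same amount is a device of Frankl and R\"odl~\cite{FR}. The representation of a positive rational form in $k$ variables as a sum of $k+3$ squares is due to Mordell~\cite{Mordell}. Our treatment of the exponential sum follows the usual pattern of S\'ark\"ozy's method~\cite{Sarkozy}.

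This paper was written by an AI language model and has not been refereed.

\section{Notation and standard definitions}

\begin{itemize}
\item As usual, $[N]=\{1,\ldots,N\}$, $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$, while $\E$ is the average over a finite set. We write $\abs x$ for Euclidean length, $\norm x$ for the distance from $x\in\R^m$ to $\Z^m$, and $e_1,e_2,\ldots$ for the standard basis vectors.

\item For finitely supported $f:\Z^d\to\R$, put $\widehat f(\xi)=\sum_xf(x)e(-\xi\cdot x)$ and $\norm f_2^2=\sum_xf(x)^2$. Convolution is taken with respect to counting measure.

\item An integer vector is \emph{primitive} if its coordinates have greatest common divisor $1$. Each nonzero integer vector is uniquely $z=s\eta$ with $s\in\N$ and $\eta$ primitive, and we put $\rho(z):=\abs\eta$. We also put $\rho(0):=1$.

\item The product of the distinct primes dividing $q$ is $\rad(q)$. For $a\in\Z^d$, the greatest common divisor of $q$ and all coordinates of $a$ is $(a,q)$.

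\item Constants implied by $O$, $\ll$, $\gg$ and $\asymp$ depend at most on $\Delta$ and $d$. In particular, they never depend on the exponent $c$.
\end{itemize}

\section{Outline of the proof}

\subsection{Setup}

For $u\in\Z^d$ and $\bu=(u,u')\in\Z^{2d}$, define the integer matrices
\[
 R_u:=\abs u^2I-2uu^{\mathsf T},\qquad M_\bu:=R_uR_{u'}.
\]
If $u\neq0$, the symmetric matrix $R_u$ is $\abs u^2$ times the reflection in $u^\perp$. Hence $M_\bu$ multiplies all lengths by $\abs u^2\abs{u'}^2$. Our random similarity is $x\mapsto y+M_\bu x$, where $\bu\in[P]^{2d}$ for an integer $P\asymp N^{1/5}$, and $y$ lies in the middle of $[N]^d$. Its effect on a difference $z\in\Z^d$ is recorded by
\[
 m_z(\xi):=\E_{\bu\in[P]^{2d}}\,e(\xi\cdot M_\bu z).
\]

\subsection{The second moment reduction}

Let $A$ be $\Delta$-free of density $\alpha$, and put $g=\alpha^{-1}\1_A-\1_{[N]^d}$. The sets $X_i$ are built in Section~\ref{sec:spheres}. For every $y$ and $\bu$, one of the sets $y+M_\bu X_i$ must miss $A$, so that $g$ has average $-1$ on it. Squaring and applying Plancherel's theorem gives
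\[
 N^d\ll\sum_{i=0}^{K-1}\E_{x,x'\in X_i}\int_{\T^d}\abs{\widehat g(\xi)}^2m_{x-x'}(\xi)\,d\xi.
\]

\subsection{Completing the argument}

In Sections~\ref{sec:minor} and~\ref{sec:major} we show that $\abs{m_z(\xi)}\geq1/T$ only near rational points with one of $O(T^{4/5})$ denominators. It matters only that $4/5<1$. This is why $M_\bu$ has two factors: with one reflection, the complete sums modulo $p$ can be as large as $1/p$. In Section~\ref{sec:induction} we take $A$ to be a minimal counterexample, and find that each denominator carries very little of $\abs{\widehat g}^2$. The right-hand side above is then $O(c^{1/2}N^d)$, a contradiction for small $c$.

\section{Orthogonal spheres}\label{sec:spheres}

This section proves the following proposition. It is the only place where the full hypothesis on $d$ is used; the later sections need only $d\geq5$.

\begin{proposition}\label{prop:spheres}
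Let $d\geq4K+4$ and $P\in\N$. There are nonempty sets $X_0,\ldots,X_{K-1}\subseteq\Z^d$, consisting of vectors of length $O(P)$, such that any points $x_0\in X_0,\ldots,x_{K-1}\in X_{K-1}$ form a similar copy of $\Delta$, and
\begin{equation}\label{eq:spread}
 \E_{x,x'\in X_i}\,\rho(x-x')^{-1/2}\ll P^{-1/2}\qquad(0\leq i\leq K-1).
\end{equation}
\end{proposition}

\subsection{Choosing the radius}

\begin{lemma}\label{lem:radius}
For some $n\in\N$, the set $S_n:=\{h\in[P]^3:\abs h^2=n\}$ is nonempty and satisfies $\E_{h,h'\in S_n}\,\rho(h-h')^{-1/2}\ll P^{-1/2}$.
\end{lemma}

\begin{proof}
The sets $S_n$ with $n\leq3P^2$ partition $[P]^3$, so $\sum_n\abs{S_n}^2\geq P^4/3$ by Cauchy--Schwarz. It therefore suffices to show that
\[
 \sum_n\sum_{h,h'\in S_n}\rho(h-h')^{-1/2}\ll P^{7/2}.
\]
The pairs with $h=h'$ contribute $P^3$. Any other pair is determined by $h+h'$ and $h-h'=s\eta$, where $s\in\N$, $\eta$ is primitive and $s\abs\eta\leq2P$. Since $\abs h=\abs{h'}$, the vector $h+h'$ lies in the plane lattice $\Z^3\cap\eta^\perp$. This lattice has covolume $\abs\eta$, and among the cross products $\eta\times e_j$ it contains two independent vectors of length at most $2P$. Its Voronoi cells thus have area $\abs\eta$ and diameter $O(P)$, which leaves $O(P^2/\abs\eta)$ choices for $h+h'$. These pairs contribute
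\[
 \ll\sum_{\substack{\eta\in\Z^3\\0<\abs\eta\leq2P}}\frac P{\abs\eta}\cdot\frac{P^2}{\abs\eta}\cdot\abs\eta^{-1/2}\ll P^{7/2}.\qedhere
\]
\end{proof}

\subsection{Choosing the centers}

Meyer's theorem~\cite[Chapter~IV, \S3.2]{Serre} says that a nondegenerate indefinite rational quadratic form in at least five variables has a nontrivial rational zero. Applied to $Q(x)-ay^2$, it shows that a positive definite rational form $Q$ in at least four variables represents every positive rational number $a$ over $\Q$.

\begin{lemma}\label{lem:centers}
There are $w_0,\ldots,w_{K-1}\in\Z^{K+2}$ and $D,\lambda\in\N$, depending only on $\Delta$, such that
\[
 \abs{w_i-w_j}^2+2D^2=\lambda^2\abs{v_i-v_j}^2\qquad(i\neq j).
\]
\end{lemma}

\begin{proof}
Since $\Delta$ is affinely independent, the matrix
\[
 G_{ij}:=(v_i-v_0)\cdot(v_j-v_0)-\varepsilon^2(1+\1_{i=j})\qquad(1\leq i,j\leq K-1)
\]
is positive definite for a small rational $\varepsilon>0$. Write $G=U^{\mathsf T}\operatorname{diag}(a_1,\ldots,a_{K-1})U$ with $U$ and the $a_j>0$ rational. Choose pairwise orthogonal vectors $f_1,\ldots,f_{K-1}\in\Q^{K+2}$ with $\abs{f_j}^2=a_j$, one at a time. Meyer's theorem allows this, because the orthogonal complement of the vectors already chosen always has dimension at least four.

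The vectors $w_i:=\sum_jU_{ji}f_j$ have Gram matrix $G$. With $w_0:=0$, this says that $\abs{w_i-w_j}^2=\abs{v_i-v_j}^2-2\varepsilon^2$ for all $i\neq j$. Now multiply the $w_i$ and $\varepsilon$ by a common denominator $\lambda$, and put $D=\lambda\varepsilon$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{prop:spheres}]
Take $n$ from Lemma~\ref{lem:radius}. We first find a linear map $\Psi:\Z^{K+2}\to\Z^{K+4}$ that multiplies lengths by $\sqrt n$. Regard a fixed $h_0\in S_n$ as a purely imaginary quaternion. Split the $K+2$ coordinates into groups of four, the last possibly shorter. Read each group, padded with zeros, as a quaternion, and multiply it by $h_0$. Each group produces four integer coordinates, except that a group of size one is a real number and produces only three. So at most two coordinates are added, and padding with zeros gives $\Psi$.

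Inside $\Z^{K+4}\times(\Z^3)^K=\Z^{4K+4}\subseteq\Z^d$, set
\[
 X_i:=\{(\Psi w_i;\,0,\ldots,0,Dh,0,\ldots,0):h\in S_n\},
\]
where $Dh$ occupies the copy of $\Z^3$ with index $i$. These vectors have length $O(\sqrt n)=O(P)$. If $x_i\in X_i$ and $x_j\in X_j$ with $i\neq j$, then
\[
 \abs{x_i-x_j}^2=n\abs{w_i-w_j}^2+2D^2n=n\lambda^2\abs{v_i-v_j}^2.
\]
Finally, if $x,x'\in X_i$ correspond to $h,h'\in S_n$, then $\rho(x-x')=\rho(h-h')$, which gives~\eqref{eq:spread}.
\end{proof}

\section{The minor arcs}\label{sec:minor}

Here we show that $m_\eta$ is small away from rational points of small denominator. In this section and the next, $P$ is sufficiently large in terms of $d$, and implied constants depend only on $d$.

\begin{proposition}\label{prop:minor}
There is $B=B(d)\geq1$ such that the following holds with $\delta:=1/(10B)$. Let $\eta\in\Z^d$ be primitive with $\abs\eta\leq P^2$, and let $2\leq T\leq P^\delta$. If $\xi\in\R^d$ and $\abs{m_\eta(\xi)}\geq1/T$, then there is $q\in\N$ with
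\begin{equation}\label{eq:arc}
 q\leq T^B\qquad\text{and}\qquad\norm{q\xi}\leq\frac{T^B}{\abs\eta P^4}.
\end{equation}
\end{proposition}

We use Weyl's inequality in one variable, in the following standard form~\cite[Lemma~4.4]{GT}.

\begin{lemma}[Weyl]\label{lem:weyl}
Let $T\geq2$ and $L\in\N$, and let $\phi(t)=\beta t^4+\cdots$ be a real polynomial of degree at most four. If $\abs{\E_{t\in[L]}e(\phi(t))}\geq1/T$, then $\norm{q\beta}\leq T^{C_0}L^{-4}$ for some positive integer $q\leq T^{C_0}$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
The phase $\Phi(\bu):=\xi\cdot M_\bu\eta$ is a homogeneous quartic. Fix a direction $\omega\in\{0,1\}^{2d}$ and put $L=\lfloor P/(8dT)\rfloor$. Since $T\leq P^{1/10}$, we have $L\gg P/T$. Translating the box $[P]^{2d}$ by $t\omega$, with $t\in[L]$, changes the average of $e(\Phi)$ by at most $4dL/P\leq1/(2T)$. Averaging over $t$, we find some $\bu$ with
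\[
 \abs{\E_{t\in[L]}\,e(\Phi(\bu+t\omega))}\geq1/(2T).
\]
The coefficient of $t^4$ is $\Phi(\omega)$. Lemma~\ref{lem:weyl} therefore gives a positive integer $q_\omega\leq T^{O(1)}$ with $\norm{q_\omega\Phi(\omega)}\leq T^{O(1)}P^{-4}$.

The rational span of the matrices $R_u$ with $u\in\{0,1\}^d$ contains $\sum_iR_{e_i}=(d-2)I$. It thus contains each $uu^{\mathsf T}$ with $u\in\{0,1\}^d$, and hence every rational symmetric matrix. Each $e_ie_j^{\mathsf T}$ is a product of two such matrices, since $e_ie_j^{\mathsf T}=e_ie_i^{\mathsf T}(e_ie_j^{\mathsf T}+e_je_i^{\mathsf T})$ for $i\neq j$. So $e_ie_j^{\mathsf T}$ is a rational combination of the $M_\omega$, with coefficients depending only on $d,i,j$, and $\xi_i\eta_j$ is the same combination of the numbers $\Phi(\omega)$. Let $q$ be $\prod_\omega q_\omega$ times a common denominator of all these coefficients. If $B$ is large enough in terms of $d$, then
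\[
 q\leq T^B\qquad\text{and}\qquad\norm{q\xi_i\eta_j}\leq\frac{T^B}{dP^4}\quad\text{for all }i,j.
\]

Fix $i$, and let $k_j$ be the integer nearest to $q\xi_i\eta_j$. The integers $k_j\eta_l-k_l\eta_j$ have absolute value at most $2\abs\eta T^BP^{-4}<1$, so they vanish. As $\eta$ is primitive, $(k_1,\ldots,k_d)=a_i\eta$ for some $a_i\in\Z$. Thus $\abs{q\xi_i-a_i}\abs{\eta_j}\leq T^B/(dP^4)$. Squaring and summing over $i$ and $j$ gives~\eqref{eq:arc}.
\end{proof}

\section{The major arcs}\label{sec:major}

We next show that few denominators are needed in Proposition~\ref{prop:minor}.

\begin{proposition}\label{prop:major}
For each $T\geq2$ there is a set $\mathcal Q_T\subseteq\N\cap[1,T^B]$, depending only on $T$ and $d$, such that $\abs{\mathcal Q_T}\ll T^{4/5}$ and the integer $q$ in Proposition~\ref{prop:minor} can always be taken from $\mathcal Q_T$.
\end{proposition}

\subsection{The complete sum estimate}

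\begin{lemma}\label{lem:complete}
If $\eta\in\Z^d$ is primitive and $(a,q)=1$, then
\[
 \bigl|\E_{\bu\in(\Z/q\Z)^{2d}}\,e(a\cdot M_\bu\eta/q)\bigr|\leq\prod_{p\mid q}6p^{-3/2}\ll\rad(q)^{-4/3}.
\]
\end{lemma}

\begin{proof}
For $b\in\Z^d$, consider the quadratic form
\[
 Q_b(x):=b\cdot R_x\eta=(b\cdot\eta)\abs x^2-2(b\cdot x)(\eta\cdot x),
\]
and let $r_p(b)$ be the rank modulo $p$ of its Hessian matrix $\mathsf H_b$. Squaring and differencing gives the usual bound for a Gauss sum,
\[
 \bigl|\E_{x\bmod q}\,e(Q_b(x)/q)\bigr|^2
 \leq\E_{h\bmod q}\,\1_{\mathsf H_bh\equiv0\ (\mathrm{mod}\ q)}
 \leq\prod_{p\mid q}p^{-r_p(b)}.
\]
Now $a\cdot M_\bu\eta=Q_b(u')$ with $b=R_ua$. By the Chinese remainder theorem, it suffices to prove that
\begin{equation}\label{eq:local}
 \E_{u\in\F_p^d}\,p^{-r_p(R_ua)/2}\leq6p^{-3/2}\qquad(p\mid q).
\end{equation}

This is trivial for $p=2$. Let $p$ be odd and work over $\F_p$, where $a$ and $\eta$ are nonzero. If $b\cdot\eta\neq0$, then $r_p(b)\geq d-2\geq3$. If $b\cdot\eta=0$ and $b\neq0$, then $Q_b$ is a product of two nonzero linear forms, so $r_p(b)\geq1$. In particular, $Q_a\neq0$.

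Take $b=R_ua=\abs u^2a-2(a\cdot u)u$ with $u$ uniformly random, and recall that a nonzero quadratic form vanishes with probability at most $2/p$. Since $b\cdot\eta=Q_a(u)$, the event $b\cdot\eta=0$ has probability at most $2/p$. If $b=0$, then either $u$ is a multiple of $a$, or $a\cdot u=\abs u^2=0$. The form $\abs u^2$ has rank at least $d-2$ on the hyperplane $a^\perp$, so $b=0$ has probability at most $p^{1-d}+2p^{-2}\leq3p^{-2}$. The average in~\eqref{eq:local} is therefore at most
\[
 p^{-3/2}+\frac2p\cdot p^{-1/2}+3p^{-2}\leq6p^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Counting the denominators}

\begin{proof}[Proof of Proposition~\ref{prop:major}]
By~\eqref{eq:arc}, we may write $\xi=a/q+\theta$ with $a\in\Z^d$, $q\leq T^B$ and $q\abs\theta\leq T^B/(\abs\eta P^4)$. Reducing the fraction preserves both inequalities, so assume that $(a,q)=1$.

Tile all but a proportion $O(q/P)$ of $[P]^{2d}$ by cubes of side $q$. On each cube, $\bu$ runs once through the residues modulo $q$, while $\theta\cdot M_\bu\eta$ varies by $O(q\abs\theta\abs\eta P^3)=O(T^B/P)$. Lemma~\ref{lem:complete} gives
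\[
 1/T\leq\abs{m_\eta(\xi)}\ll\rad(q)^{-4/3}+T^B/P.
\]
Since $T^{B+1}\leq P^{1/5}$ and $P$ is large, it follows that $\rad(q)\leq C_1T^{3/4}$ for some $C_1=C_1(d)$. Let $\mathcal Q_T$ be the set of all $q\leq T^B$ with this property. As $B\delta/2=1/20$,
\[
 \abs{\mathcal Q_T}\leq\sum_{q\geq1}\frac{C_1T^{3/4}}{\rad(q)}\Bigl(\frac{T^B}q\Bigr)^{\delta/2}
 =C_1T^{4/5}\prod_p\Bigl(1+\frac1{p(p^{\delta/2}-1)}\Bigr)\ll T^{4/5}.\qedhere
\]
\end{proof}

\section{Induction on scale}\label{sec:induction}

Let $0<c\leq\min\{\delta/10,1/(6d)\}$ be a constant to be chosen at the end, and let $N_0$ be sufficiently large in terms of $c$, $\Delta$ and $d$. We shall show that every $\Delta$-free subset of $[N]^d$ has density at most $(N_0/N)^c$, which is Theorem~\ref{thm:main} with $C=N_0^c$.

Suppose not, and fix a counterexample $A\subseteq[N]^d$ with $N$ minimal. Its density satisfies $1\geq\alpha>(N_0/N)^c$, so $N>N_0$. The function $g:=\alpha^{-1}\1_A-\1_{[N]^d}$ has
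\begin{equation}\label{eq:total}
 \int_{\T^d}\abs{\widehat g(\xi)}^2\,d\xi=(\alpha^{-1}-1)N^d\leq N^{d+c}.
\end{equation}

\subsection{The contribution of one denominator}

\begin{lemma}\label{lem:mass}
If $q\in\N$ and $q\leq H\leq cN$, then
\[
 \int_{\{\xi\in\T^d:\ \norm{q\xi}\leq H/N\}}\abs{\widehat g(\xi)}^2\,d\xi\ll c^{1/2}H^\delta N^d.
\]
\end{lemma}

\begin{proof}
Put $\ell=\lfloor cN/H\rfloor$ and $Y=3^dH/c$, so that $1\leq\ell<N$, $q\ell\leq cN$ and $N/\ell\leq Y$. Let $\mu$ be the uniform probability measure on $q\{0,\ldots,\ell-1\}^d$. On the domain of integration, $\norm{\xi\cdot x}\leq c\sqrt d\leq1/6$ for every $x$ in the support of $\mu$, and so $\abs{\widehat\mu(\xi)}\geq1/2$. The integral is therefore at most $4\norm{\mu*g}_2^2$.

Being $\Delta$-free is invariant under translation and dilation. By the minimality of $N$, the density of $A$ on any translate of $q[\ell]^d$ is at most $(N_0/\ell)^c\leq\alpha(N/\ell)^c\leq\alpha Y^c$. Hence the functions $F_1=\alpha^{-1}\mu*\1_A$ and $F_2=\mu*\1_{[N]^d}$ take values in $[0,Y^c]$. Each has sum $N^d$, and both vanish outside $[N+q\ell]^d$, which has at most $(1+c)^dN^d\leq Y^cN^d$ points. Summing the inequality $(F_1-F_2)^2\leq Y^c(2Y^c-F_1-F_2)$ over this cube gives
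\[
 \norm{\mu*g}_2^2\leq2Y^c(Y^{2c}-1)N^d\leq2(Y^{3c}-1)N^d.
\]
By the convexity of $t\mapsto Y^t$ on $[0,\delta]$, we have $Y^{3c}-1\leq(3c/\delta)Y^\delta\ll c^{1/2}H^\delta$.
\end{proof}

\subsection{The contribution of one pair of points}

Put $P=\lfloor\sigma N^{1/5}\rfloor$, and take the sets $X_i$ from Proposition~\ref{prop:spheres}. We choose $\sigma=\sigma(\Delta,d)>0$ so small that
\begin{equation}\label{eq:fit}
 d^2P^4\abs x\leq N/4\qquad\text{for all }x\in X_0\cup\cdots\cup X_{K-1}.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $z=x-x'$ with $x,x'\in X_i$, and put $J=N/(\rho(z)P^4)$. Then
\[
 \int_{\T^d}\abs{\widehat g(\xi)}^2\abs{m_z(\xi)}\,d\xi\ll(cJ)^{1/2}N^d.
\]
\end{lemma}

\begin{proof}
If $z=0$, then $J\asymp N^{1/5}$, and the claim follows from~\eqref{eq:total} because $c\leq1/100$ and $N>N_0$.

Otherwise write $z=s\eta$ with $s\in\N$ and $\eta$ primitive, so that $m_z(\xi)=m_\eta(s\xi)$. We have $\abs\eta\ll P$, and $1\leq s\leq J\ll P$ by~\eqref{eq:fit}. If $\abs{m_z(\xi)}>2P^{-\delta}$, then $1/T<\abs{m_z(\xi)}\leq2/T$ for some power of two $T\in[2,P^\delta]$. Applying Proposition~\ref{prop:major} at $s\xi$, and summing over these powers of two, we obtain for every $\xi$ the bound
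\[
 \abs{m_z(\xi)}\leq2P^{-\delta}+\sum_T\frac2T\sum_{q\in\mathcal Q_T}\1_{\norm{qs\xi}\leq T^BJ/N}.
\]
Here $qs\leq T^BJ\ll P^2$, so Lemma~\ref{lem:mass} applies to the modulus $qs$ with $H=T^BJ\leq cN$. Using also~\eqref{eq:total} and $B\delta=1/10$, we get
\[
 N^{-d}\int_{\T^d}\abs{\widehat g}^2\abs{m_z}
 \ll N^cP^{-\delta}+c^{1/2}J^\delta\sum_TT^{-1+4/5+1/10}
 \ll N^{-\delta/10}+c^{1/2}J^\delta.
\]
This is $O((cJ)^{1/2})$, since $J\geq1$ and $N>N_0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal I=\Z^d\cap(N/4,3N/4]^d$, and fix $y\in\mathcal I$ and $\bu\in[P]^{2d}$. The matrix $M_\bu$ multiplies lengths by a factor in $[1,d^2P^4]$. By~\eqref{eq:fit}, all the sets $y+M_\bu X_i$ lie in $[N]^d$. If each of them met $A$, then Proposition~\ref{prop:spheres} would give a similar copy of $\Delta$ in $A$. So $g=-1$ on one of them, and
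\[
 1\leq\sum_{i=0}^{K-1}\bigl|\E_{x\in X_i}\,g(y+M_\bu x)\bigr|^2.
\]
Average over $\bu$, sum over $y\in\mathcal I$, and extend the sum on the right to all $y\in\Z^d$. Plancherel's theorem, Lemma~\ref{lem:pair} and~\eqref{eq:spread} give
\begin{align*}
 N^d\ll\abs{\mathcal I}
 &\leq\sum_{i=0}^{K-1}\E_{x,x'\in X_i}\int_{\T^d}\abs{\widehat g(\xi)}^2m_{x-x'}(\xi)\,d\xi\\
 &\ll\Bigl(\frac{cN}{P^4}\Bigr)^{1/2}N^d\sum_{i=0}^{K-1}\E_{x,x'\in X_i}\,\rho(x-x')^{-1/2}
 \ll c^{1/2}N^d,
\end{align*}
where the last step uses $N\asymp P^5$. The implied constants depend only on $\Delta$ and $d$, so this is a contradiction once $c=c(\Delta,d)$ is small enough.
\end{proof}

\end{document}
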